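\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\rk}{rank}

\title{The rank of sparse random matrices with patterned rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a matrix with $n$ columns and $cn$ independent rows, each with $k$ nonzero entries. For uniformly random supports, the rank is given by a known formula, which contains the $k$-XORSAT threshold. We prove that this formula holds, over every field, for every row distribution that uses all columns equally often and no pair of columns too often. It follows that double hashing, in which the supports are random arithmetic progressions, leaves the XORSAT threshold unchanged. As a second application, the Betti numbers of the Linial--Meshulam complex have the same asymptotics over all fields, and its integral homology is torsion-free below the Linial--Peled threshold.
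\end{abstract}

\section{Introduction}

Sparse matrices with independent random rows arise in constraint satisfaction, coding theory, data structures and topology, and in each area the basic quantity is the rank. A random system of parity equations, with $k$ uniformly chosen variables per equation, stops being solvable when the ratio of equations to variables passes a constant $c_k$. This was proved by Dubois and Mandler \cite{DM} for $k=3$, and for all $k\ge3$ by Dietzfelbinger et al.\ \cite{DGM} and Pittel and Sorkin \cite{PS}. The rank beyond the threshold, and over other fields, was found in \cite{CFP,ACGM,CEGHR}. All these proofs use the invariance of the model under permutations of the variables.

Several natural models lack this invariance. One comes from hashing. A retrieval data structure stores its data as a solution of a sparse linear system with one equation for each key \cite{DP}. In \emph{double hashing}, the $k$ positions of a key form an arithmetic progression, so two hash values suffice. Mitzenmacher and Thaler \cite{MT} observed that this seems to leave the peeling threshold unchanged, which raised the question of which thresholds survive double hashing. Leconte \cite{Lec} treated peeling and cuckoo hashing up to $o(n)$ keys by local weak convergence, and Mitzenmacher, Panagiotou and Walzer \cite{MPW} removed the error term for cuckoo hashing. These arguments do not apply to linear independence, and to our knowledge the XORSAT threshold under double hashing has remained open.

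Another model is the boundary matrix of the random $d$-complex of Linial and Meshulam \cite{LM}. Below the collapsibility threshold, which is $2.455\ldots$ for $d=2$, the field plays no role \cite{ALLM}. Above a larger constant, $2.753\ldots$ for $d=2$, there are many $d$-cycles over every field \cite{AL}. Linial and Peled \cite{LP} proved that the larger constant is the true threshold over the reals. Their proof is spectral, in the spirit of \cite{BLS}, and leaves open the case of finite fields. {\L}uczak and Peled \cite{LuP} conjectured that there is no torsion away from this threshold. For related results on the mod $2$ homology of random hypertrees, see M\'esz\'aros \cite{Mes}.

In this paper we treat all such models together. The only facts used about the row distribution are its one-column and two-column marginals.

\subsection{Matrices with patterned rows}

\noindent\textbf{Setup:} Fix $k\ge2$, a field $\F$ and a set $V$ of $n$ \emph{variables}. Let $e_x$, $x\in V$, be the standard basis of $\F^V$. A \emph{$k$-row} is a vector $r\in\F^V$ with exactly $k$ nonzero entries. In expressions such as $x\in r$ and $r\subset X$, the row stands for its support. A \emph{pattern} is a finitely supported finite measure $\nu$ on $k$-rows. Put
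\[
\deg_\nu(x)=\nu(r:x\in r),\qquad \deg_\nu(x,y)=\nu(r:x,y\in r)\quad(x\neq y).
\]
We call $\nu$ \emph{$(D,\delta)$-bounded} if $\deg_\nu(x)\le D$ and $\deg_\nu(x,y)\le\delta$ for all $x\ne y$. The rows of the random matrix $A(\nu)$ are the points of a Poisson process with intensity $\nu$.

For limit theorems we consider patterns $\mu_n$ of total mass one on $n$ variables, where $n\to\infty$ along a subsequence. The field may depend on $n$.

\begin{assumption}\label{as1}
$\max_x|n\deg_{\mu_n}(x)-k|\to0$ and $n\max_{x\ne y}\deg_{\mu_n}(x,y)\to0$.
\end{assumption}

\begin{assumption}\label{as2}
There is a constant $C$ such that $\deg_{\mu_n}(x,y)\le C/n^2$ for all $n$ and all $x\ne y$.
\end{assumption}

Here are three examples.
\begin{enumerate}[(i)]
\item \textbf{Double hashing:} $n$ is prime, $V=\Z_n$, and the row is $e_a+e_{a+b}+\dots+e_{a+(k-1)b}$, with $a$ and $b\neq0$ uniform. Any two of the $k$ positions form a uniform pair of distinct variables, so both assumptions hold.
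\item \textbf{Latin squares:} $V$ consists of the row, column and symbol labels of an arbitrary Latin square $L$. The support is $\{i,j,L(i,j)\}$ for a uniform cell $(i,j)$. Both assumptions hold with $k=3$.
\item \textbf{Boundary matrices:} $V$ is the set of $(d-1)$-faces on $N$ vertices, and the row is the boundary of a uniform $d$-face. Assumption~\ref{as1} holds with $k=d+1$.
\end{enumerate}

\subsection{The limiting nullity}

Write $\nul A=n-\rk A$. For $c\ge0$ and $\alpha\in[0,1]$ define
\begin{equation}\label{eq:psi}
\Psi_c(\alpha)=(1-\alpha)\bigl(1-\log(1-\alpha)\bigr)-c(1-\alpha^k),\qquad \varphi_k(c)=\max_{0\le\alpha\le1}\Psi_c(\alpha),
\end{equation}
where $0\log0=0$. The function $\varphi_k$ is nonnegative and $1$-Lipschitz, and $\varphi_k(c)\ge\Psi_c(0)=1-c$. Equality holds exactly when
\[
c\le c_k:=\inf_{0<\alpha\le1}\frac{\alpha+(1-\alpha)\log(1-\alpha)}{\alpha^k}.
\]
For $k\ge 3$, $c_k\le1$ is the $k$-XORSAT threshold. For example, $c_3=0.9179\ldots$

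\subsection{Main results: a universal rank formula}

Our first theorem bounds the nullity in terms of the degrees alone. The pattern need not be regular.

\begin{theorem}\label{thm:upper}
For $k\ge2$, $D\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that every $(D,\delta)$-bounded pattern $\nu$, on any number $n$ of variables and over any field, satisfies
\[
\E\nul A(\nu)\le\sum_{x\in V}\varphi_k\Bigl(\frac{\deg_\nu(x)}k\Bigr)+\varepsilon n .
\]
\end{theorem}

The bound is attained when the degrees are asymptotically equal.

\begin{theorem}\label{thm:rank}
Let $k\ge2$ and suppose that Assumption~\ref{as1} holds. Let $A_n$ have $m$ independent rows with law $\mu_n$, where $m/n\to c>0$. Then
\[
\frac1n\nul A_n\longrightarrow\varphi_k(c)\quad\text{in probability and in mean.}
\]
The same holds if the number of rows is Poisson with mean $m$.
\end{theorem}

Under Assumption~\ref{as2}, the $o(n)$ error disappears below the threshold. We write whp for ``with probability tending to one''.

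\begin{theorem}\label{thm:exact}
Let $k\ge3$, suppose that Assumptions~\ref{as1} and~\ref{as2} hold, and let $A_n$ be as in Theorem~\ref{thm:rank}.
\begin{enumerate}[(a)]
\item If $c<c_k$, then whp every family of rows of $A_n$ with pairwise distinct supports is linearly independent.
\item If $c>c_k$, then $(m-\rk A_n)/n$ converges in probability to a positive constant.
\end{enumerate}
\end{theorem}

\begin{remark}
\noindent(a) Repeated supports must be excluded in Theorem~\ref{thm:exact}(a). Their expected number is $O(1)$, but in examples (i) and (ii) they occur with probability bounded away from zero.

\noindent(b) A condition on pairs is needed in Theorem~\ref{thm:rank}. If $\mu_n$ is uniform on $n/k$ disjoint rows, the rank is at most $n/k$ for every $c$.
\end{remark}

\subsection{Applications of the main results}

\begin{corollary}\label{cor:dh}
Fix $k\ge3$ and a prime power $q$. Let $A_n$ be the double hashing matrix over $\F_q$ with $m\sim cn$ rows, and let $y\in\F_q^m$ be uniform and independent of $A_n$. Then
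\[
\P(A_nx=y\text{ has a solution})\longrightarrow
\begin{cases}\exp\bigl(-c^2(1-1/q)\bigr)&\text{if }c<c_k,\\ 0&\text{if }c>c_k.\end{cases}
\]
For $c<c_k$, the system becomes solvable whp once only one equation is kept for each support.
\end{corollary}

Let $Y_d(N,p)$ be the complex on $N$ vertices with complete $(d-1)$-skeleton, in which each $d$-face is present independently with probability $p$. By a \emph{simplex boundary} we mean the $d+2$ faces of dimension $d$ of a $(d+1)$-simplex, or the corresponding cycle.

\begin{theorem}\label{thm:lm}
Let $d\ge2$, $a>0$, $Y=Y_d(N,a/N)$ and $a_d=(d+1)c_{d+1}$.
\begin{enumerate}[(a)]
\item For every field $\F$, which may depend on $N$,
\[
\binom Nd^{-1}\dim H_d(Y;\F)\longrightarrow\varphi_{d+1}\Bigl(\frac a{d+1}\Bigr)-1+\frac a{d+1}\quad\text{in probability.}
\]
The limit is positive if and only if $a>a_d$.
\item If $a<a_d$, then whp $H_{d-1}(Y;\Z)$ is torsion-free and, for all fields at once, $H_d(Y;\F)$ is spanned by the simplex boundaries contained in $Y$.
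\end{enumerate}
\end{theorem}

In characteristic zero, the statements about $H_d$ are due to Linial and Peled \cite{LP}. Part (b) establishes the conjecture of \cite{LuP} for each fixed $a<a_d$. We do not prove torsion-freeness for $a>a_d$.

\subsection{Technical overview}

Theorem~\ref{thm:upper} is the main step. We follow the scheme of Aizenman, Sims and Starr \cite{ASS}, adding variables gradually, and we set a few variables to zero in order to destroy short linear relations. The latter device, called pinning, goes back to Montanari \cite{Mon}. The two were combined for uniformly random supports in \cite{ACGM,CEGHR}.

A general pattern causes three difficulties. First, there is no canonical model on one more variable. We therefore restrict the pattern to a random subset of $V$ and let this subset grow. Second, the usual pinning lemma concerns independent uniform variables, while the neighbours of a variable are strongly dependent. Lemma~\ref{lem:pin} is a version that needs only small pair marginals. Third, the probability that a variable is forced to vanish can depend on the variable in an unknown way. Two monotonicity arguments and the inequality of arithmetic and geometric means show that no such inhomogeneity can beat the constant profile.

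Section~\ref{sec:pre} contains definitions and two elementary lemmas. Section~\ref{sec:main} derives Theorems~\ref{thm:upper}--\ref{thm:exact} from two propositions, which are proved in Section~\ref{sec:props}. The applications are in Section~\ref{sec:app}. We use Mecke's formula and the formula for differentiating a Poisson expectation in its intensity; see \cite{LaP}.

\section{Preliminaries}\label{sec:pre}

\subsection{Pins, frozen variables and cavities}

To \emph{pin} a variable $x$ is to add the row $e_x$. Let $A_t(\nu)$ be obtained from $A(\nu)$ by pinning each variable independently with probability $t$. For a matrix $A$, let $K(A)$ be its row space and let
\[
F(A)=\{x\in V:e_x\in K(A)\}
\]
be its set of \emph{frozen} variables. Adding rows can only enlarge $F(A)$.

Let $A=A_t(\nu)$ and $X\subset V$. The \emph{cavity} $A^X$ is obtained by deleting all rows and pins that meet $X$, while keeping all columns. Let $R_X$ be the family of deleted $k$-rows. Both $R_X$ and the pins in $X$ are independent of $A^X$. We write $A^x$ for $A^{\{x\}}$, and $A-x$ for $A^x$ with column $x$ removed. Thus $\nul A^x=\nul(A-x)+1$.

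A row $r\in R_X$ is \emph{active at} $x\in X$ if $x\in r$ and $r\setminus\{x\}\subset F(A^X)$. No variable of $X$ is frozen in $A^X$, so a row is active at no more than one variable. A variable $x\in X$ is \emph{activated} if it is pinned or some row is active at it.

\begin{definition}\label{def:good}
The set $X$ is \emph{good} if
\begin{enumerate}[(i)]
\item every $r\in R_X$ meets $X$ in exactly one variable, and the sets $r\setminus X$ are pairwise disjoint;
\item with $U=\bigcup_{r\in R_X}(r\setminus X)$, the vectors $e_y$, $y\in U\setminus F(A^X)$, are linearly independent modulo $K(A^X)$.
\end{enumerate}
Otherwise $X$ is \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:alg}
Suppose that $X$ is good.
\begin{enumerate}[(a)]
\item Every variable in $X\cap F(A)$ is activated.
\item If $X=\{x\}$ and $u_x$ is the number of inactive rows in $R_X$, then
\[
\nul A-\nul(A-x)=\one\{x\text{ is not activated}\}-u_x .
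\]
\end{enumerate}
\end{lemma}

\begin{proof}
Work modulo $K(A^X)$. This space is supported outside $X$, so the vectors $e_z$ with $z\in X\cup(U\setminus F(A^X))$ are independent in the quotient. A pin at $x$, or a row active at $x$, becomes a nonzero multiple of $e_x$. An inactive row involves a variable of $U\setminus F(A^X)$ that occurs in no other deleted row.

Hence inactive rows have coefficient zero in any representation of $e_x$, $x\in X$, by deleted rows and pins. This gives (a). For $X=\{x\}$, the deleted rows and pins span a space of dimension $u_x+\one\{x\text{ is activated}\}$ in the quotient. This gives (b).
\end{proof}

\subsection{Dependencies and thinning}

A \emph{dependency} of a family of vectors is a vanishing linear combination of them. Its \emph{weight} is its number of nonzero coefficients. The next lemma is a form of the sprinkling argument in \cite{LP}.

\begin{lemma}\label{lem:thin}
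Let $L\ge1$ be an integer and let $\theta\in(0,1)$. Suppose that the dependencies of a finite family of vectors form a space of dimension at most $\theta L/2$. Delete each vector independently with probability $\theta$. The probability that the remaining vectors have a dependency of weight at least $L$ is at most $e^{-\theta L/8}$.
\end{lemma}

\begin{proof}
Reveal the deletions one at a time. At each step, choose a dependency of weight at least $L$ that uses no vector already found to be deleted, and test one of its untested vectors. Stop if there is no such dependency, or if the chosen one has no untested vector.

Each deletion that we find lowers the dimension of the dependency space by one, so we find at most $\theta L/2$ deletions. If a dependency of weight at least $L$ survives, the process stops in the second way, after at least $L$ tests. The first $L$ tests then contain at most $\theta L/2$ deletions. Chernoff's bound completes the proof.
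\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\subsection{General setup}

For a pattern $\nu$ and $A=A_t(\nu)$, define
\begin{equation}\label{eq:theta}
\Theta(\nu,t)=\sum_{x\in V}\E\bigl[\nul A-\nul(A-x)\bigr]+(k-1)\int\P\bigl(r\notin K(A)\bigr)\,\nu(dr).
\end{equation}
As we shall see, $\Theta$ is the rate at which the nullity grows when variables are added and the degrees are held fixed.

\begin{proposition}\label{prop:theta}
For $k\ge2$, $D\ge1$ and $\varepsilon>0$ there are $\tau\in(0,\varepsilon]$ and $\delta_0>0$ such that every $(D,\delta_0)$-bounded pattern, on any set $V$ and over any field, satisfies
\[
\frac1\tau\int_0^\tau\Theta(\nu,t)\,dt\le\sum_{x\in V}\varphi_k\Bigl(\frac{\deg_\nu(x)}k\Bigr)+\varepsilon|V|.
\]
\end{proposition}

A \emph{stopping set} is a nonempty family of rows with pairwise distinct supports in which no variable lies in exactly one row.

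\begin{proposition}\label{prop:stop}
Let $k\ge3$ and $D\ge1$. There is $\eta>0$ such that, if $\nu_n$ is a $(D,D/n)$-bounded pattern on $n$ variables, then whp $A(\nu_n)$ has no stopping set with at most $\eta n$ rows.
\end{proposition}

We postpone both proofs to Section~\ref{sec:props}.

\subsection{Proof of Theorem~\ref{thm:upper}}

We may assume $\varepsilon<1/2$, and it suffices to obtain the error $4\varepsilon n$. Take $\tau$ and $\delta_0$ from Proposition~\ref{prop:theta}, applied with $\varepsilon^{1-k}D$ in place of $D$. Choose $\delta$ so that
\[
\varepsilon^{1-k}\delta\le\delta_0\qquad\text{and}\qquad\varepsilon^{2-2k}kD\delta\le\varepsilon^2 .
\]
For $S\subset V$, let $\nu|_S$ be the restriction of $\nu$ to rows contained in $S$, regarded as a pattern on $S$. Put
\[
G(S,\lambda)=\frac1\tau\int_0^\tau\E\nul A_t(\lambda\nu|_S)\,dt .
\]
For $s\in[\varepsilon,1]$, let $S_s$ contain each variable independently with probability $s$, and define
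\[
\nu_s=s^{1-k}\nu|_{S_s},\qquad f(s)=\E\,G(S_s,s^{1-k}).
\]
Russo's formula and differentiation in the Poisson intensity give
\begin{align*}
\partial_s\E\,G(S_s,\lambda)&=\frac1s\,\E\sum_{x\in S_s}\bigl[G(S_s,\lambda)-G(S_s\setminus\{x\},\lambda)\bigr],\\
\partial_\lambda G(S,\lambda)&=-\frac1\tau\int_0^\tau\!\!\int\P\bigl(r\notin K(A_t(\lambda\nu|_S))\bigr)\,\nu|_S(dr)\,dt.
\end{align*}
For $\lambda=s^{1-k}$ we have $\lambda'=-(k-1)\lambda/s$. Comparing with \eqref{eq:theta},
\[
f'(s)=\frac1s\,\E\Bigl[\frac1\tau\int_0^\tau\Theta(\nu_s,t)\,dt\Bigr].
\]
Every realization of $\nu_s$ is $(\varepsilon^{1-k}D,\delta_0)$-bounded. Proposition~\ref{prop:theta} therefore yields
\begin{equation}\label{eq:fprime}
f'(s)\le\sum_{x\in V}\E\Bigl[\varphi_k\Bigl(\frac{\deg_{\nu_s}(x)}k\Bigr)\Bigm|x\in S_s\Bigr]+\varepsilon n .
\end{equation}

Condition on $x\in S_s$. The mean of $\deg_{\nu_s}(x)$ is then $\deg_\nu(x)$. Two rows through $x$ contribute independently unless they share another variable, and such pairs have $\nu\otimes\nu$-measure at most $(k-1)D\delta$. So the variance is at most $\varepsilon^{2-2k}kD\delta\le\varepsilon^2$. Since $\varphi_k$ is $1$-Lipschitz, \eqref{eq:fprime} gives
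\[
f'(s)\le\sum_x\varphi_k(\deg_\nu(x)/k)+2\varepsilon n .
\]
The right side is nonnegative. Moreover $f(\varepsilon)\le\E|S_\varepsilon|=\varepsilon n$. Each pin lowers the nullity by at most one, so $\E\nul A(\nu)\le f(1)+\tau n$. Integrating over $[\varepsilon,1]$ proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm:rank}}

Changing, adding or removing one row changes the nullity by at most one. By McDiarmid's inequality and the concentration of the Poisson law, it suffices to prove that $\E\nul A(\nu)/n\to\varphi_k(c)$ for $\nu=m\mu_n$. This pattern is $(kc+1,\delta_n)$-bounded for large $n$, with $\delta_n\to0$, and its degrees tend to $kc$ uniformly. Theorem~\ref{thm:upper} gives the upper bound. The lower bound is the usual estimate through the $2$-core (compare \cite{Mol,AL}), which we give in three steps.

\smallskip
\noindent\textbf{Step I: the maximizer.} Let $\alpha_0=1$ and $\alpha_{j+1}=1-\exp(-kc\alpha_j^{k-1})$. This sequence decreases to the largest fixed point $\alpha_*$ of the recursion. We have
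\[
\Psi_c'(\alpha)=\alpha^{k-1}\bigl(kc-g(\alpha)\bigr),\qquad g(\alpha)=\frac{-\log(1-\alpha)}{\alpha^{k-1}}=\sum_{i\ge1}\frac{\alpha^{i-k+1}}i .
\]
The function $g$ is convex on $(0,1)$ and tends to infinity at $1$. Hence $\{\Psi_c'>0\}$ is either empty or an interval with right endpoint $\alpha_*$. It follows that $\varphi_k(c)=\max\{1-c,\Psi_c(\alpha_*)\}$. The rank is at most the number of rows, so only the bound $\Psi_c(\alpha_*)$ needs proof.

\smallskip
\noindent\textbf{Step II: local structure.} Explore the rows of $A(\nu)$ breadth first, starting from one variable or from the $k$ variables of a given row. Suppose that $x$ is being examined and $W$ is the set of variables found so far. The rows containing $x$ and another variable of $W$ have mass at most $|W|\delta_n$. The other rows through $x$ are still unexposed, and their number is Poisson with mean $kc+o(1)-O(|W|\delta_n)$. Two of them share a second variable with probability $O(\delta_n)$. Thus, to any fixed depth and uniformly in the starting point, the exploration converges in law to a hypertree in which each variable has Poisson$(kc)$ new rows.

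\smallskip
\noindent\textbf{Step III: counting.} For $x\in r$, call every pair $(x,r)$ \emph{$0$-supported}. Call $(x,r)$ \emph{$(j+1)$-supported} if $x$ lies in another row $r'$ such that $(y,r')$ is $j$-supported for all $y\in r'\setminus\{x\}$. By induction, a $(j+1)$-supported pair is $j$-supported.

Let $C_j$ be the set of variables $x$ that lie in at least two rows $r$ for which $(y,r)$ is $j$-supported for all $y\in r\setminus\{x\}$. If all $k$ pairs $(x,r)$ of a row $r$ are $(j+1)$-supported, then $r\subset C_j$. Put $\lambda_j=kc\alpha_j^{k-1}$. Step II and Mecke's formula give
\[
\frac1n\E|C_j|\to1-e^{-\lambda_j}(1+\lambda_j),\qquad \liminf\frac1n\E\,\#\{\text{rows }r\subset C_j\}\ge c\alpha_{j+1}^k .
\]
The rank is at most $|C_j|$ plus the number of rows not contained in $C_j$. Therefore
\[
\liminf\frac1n\E\nul A(\nu)\ge e^{-\lambda_j}(1+\lambda_j)-c(1-\alpha_{j+1}^k)=\Psi_c(\alpha_{j+1}).
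\]
Letting $j\to\infty$ finishes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Part (b) follows from Theorem~\ref{thm:rank}, because $\varphi_k(c)>1-c$ for $c>c_k$.

For (a), choose $c<c'<c''<c_k$. By Theorem~\ref{thm:rank}, the dependencies among the rows of $A(c''n\mu_n)$ form a space of dimension $o(n)$ in probability. By Proposition~\ref{prop:stop}, whp every stopping set of this matrix has more than $\eta n$ rows.

Delete each row with probability $1-c'/c''$, which produces $A(c'n\mu_n)$. By Lemma~\ref{lem:thin}, whp no dependency of weight at least $\lceil\eta n\rceil$ remains. The rows used by a nonzero dependency among rows with distinct supports form a stopping set, so such a dependency would have weight greater than $\eta n$. Hence (a) holds for $A(c'n\mu_n)$. The property passes to subfamilies of rows, and we can couple the matrices so that whp the rows of $A_n$ are among those of $A(c'n\mu_n)$.\qed

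\section{Proofs of Propositions~\ref{prop:theta} and~\ref{prop:stop}}\label{sec:props}

\subsection{Pinning for dependent tuples}

Call a tuple $v=(v_0,\dots,v_\ell)\in V^{\ell+1}$ \emph{redundant at position $0$} for a matrix $A$ if
\[
v_0\notin F(A)\qquad\text{and}\qquad e_{v_0}\in K(A)+\operatorname{span}(e_{v_1},\dots,e_{v_\ell}).
\]
Redundancy at any other position is defined in the same way.

\begin{lemma}\label{lem:pin}
Let $\ell\ge1$ and $0<\delta\le2^{-\ell-1}$. Let $\rho$ be a deterministic measure on $V^{\ell+1}$ such that
\[
\rho(v_0=x)\le H,\qquad \rho(v_0=x,\,v_i=y)\le H\delta\qquad(x,y\in V,\ 1\le i\le\ell).
\]
Then, for every pattern $\nu$,
\[
\int_0^{1/2}\E\,\rho\bigl(v\text{ is redundant at position $0$ for }A_t(\nu)\bigr)\,dt\le(\ell^2+2)H\delta^{1/(\ell+1)}n .
\]
\end{lemma}

\begin{proof}
Put $\theta=\delta^{1/(\ell+1)}\le1/2$ and $u(t)=\E|F(A_t(\nu))|$. The function $u$ is nondecreasing, with values in $[0,n]$. Fix a realization of $A_t(\nu)$, and let $b_x\le H$ be the $\rho$-measure of the redundant tuples with $v_0=x$.

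Among these tuples, choose a maximal collection whose sets $\{v_1,\dots,v_\ell\}$ are pairwise disjoint, and let $q$ be its size. The union of these sets has at most $q\ell$ elements. By maximality, every redundant tuple with $v_0=x$ has some $v_i$, $i\ge1$, in the union. Hence $b_x\le q\ell^2H\delta$.

Suppose that $b_x>\ell^2H\theta$. Then $x$ is not frozen, and $q\ge\theta^{-\ell}$. Pin each variable additionally with probability $\theta$, independently. With probability at least $1-(1-\theta^\ell)^q\ge1/2$, one of the $q$ sets is entirely pinned, and $x$ becomes frozen. The total pinning probability is now at most $t+\theta$. Consequently
\[
\E\,\#\{x:b_x>\ell^2H\theta\}\le2\bigl(u(t+\theta)-u(t)\bigr),
\]
and so $\E\sum_xb_x\le\ell^2H\theta n+2H(u(t+\theta)-u(t))$. The lemma follows since $\int_0^{1/2}(u(t+\theta)-u(t))\,dt\le\theta n$.
\end{proof}

\subsection{Most cavities are good}

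With goodness taken in $A_t(\nu)$, define
\[
\beta(t)=\sum_{x\in V}\P(\{x\}\text{ is bad})+\int\P(\text{the support of $r$ is bad})\,\nu(dr).
\]

\begin{lemma}\label{lem:good}
For $k\ge2$ and $D\ge1$ there is a function $\omega$, with $\omega(\delta)\to0$ as $\delta\to0$, such that every $(D,\delta)$-bounded pattern satisfies $\int_0^{1/2}\beta(t)\,dt\le\omega(\delta)n$.
\end{lemma}

\begin{proof}
For distinct $z_1,\dots,z_k$, let $\bar\nu(z_1,\dots,z_k)$ be the mass of the rows with support $\{z_1,\dots,z_k\}$, divided by $(k-1)!$. Set $\bar\nu=0$ on all other tuples. This function is symmetric. If one coordinate is fixed, its sum over the others is at most $D$. If two are fixed, the sum is at most $\delta$.

Let $P$ be a set of \emph{positions}, covered by $b$ blocks of size $k$ that form a hypertree. Define a measure on $V^P$ by $\rho(v)=\prod_B\bar\nu(v|_B)$, the product being over blocks. For distinct $p,p'\in P$ and all $x,y\in V$,
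\begin{equation}\label{eq:tree}
\rho(v_p=x)\le D^b,\qquad\rho(v_p=x,\,v_{p'}=y)\le D^b\delta .
\end{equation}
To see this, root the hypertree at $p$. Sum out the blocks starting from the farthest, keeping fixed in each block the position nearest to $p$. Each block contributes at most $D$. For the second bound, the block through which the path from $p$ enters $p'$ has two fixed coordinates and contributes at most $\delta$.

Now let $X$ be a single variable or the support of a row. Then $|R_X|$ is Poisson with mean at most $kD$. The contribution of $|R_X|>J$ to $\beta(t)$ is at most $(1+D)n\,\P(\mathrm{Poisson}(kD)>J)$, and $X$ is good if $R_X$ is empty. It therefore suffices to show, for each fixed $j\ge1$, that the contribution of $|R_X|=j$ has integral $o(1)n$ as $\delta\to0$.

The family $R_X$ is independent of $A^X$. On the event $|R_X|=j$, its law is dominated by the $j$-fold product of $\nu$ restricted to rows meeting $X$. Attach each of the $j$ rows to one of its variables in $X$, which can be done in at most $k^j$ ways. After summing or integrating over $X$, the contribution is bounded by at most $k^j+1$ terms of the form
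\[
\int\P\bigl(v\text{ has a repeated entry, or is redundant at some position for }A^{X(v)}\bigr)\,\rho(dv).
\]
Here $\rho$ is a hypertree measure with $j$ or $j+1$ blocks, and $X(v)$ is the set of entries in the positions that represent $X$. Indeed, a failure of (i) in Definition~\ref{def:good} produces a repeated entry, and a failure of (ii) produces a redundancy.

By \eqref{eq:tree}, the tuples with a repeated entry have measure at most $|P|^2D^{j+1}\delta n$. Next, $A^X$ has the law of $A_t(\nu)$ conditioned on having no row or pin that meets $X$. For $t\le1/2$ this event has probability at least $2^{-k}e^{-kD}$. We may therefore replace $A^{X(v)}$ by $A_t(\nu)$ at the cost of a factor $2^ke^{kD}$. By \eqref{eq:tree}, Lemma~\ref{lem:pin} now applies at each position, with $H=D^{j+1}$ and $\ell=|P|-1$. This gives the required bound.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:theta}}

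Fix $t\le1/2$ and a $(D,\delta)$-bounded pattern. Write $A=A_t(\nu)$, $n=|V|$ and $d_x=\deg_\nu(x)$. Let $M=\frac1k\sum_xd_x$ be the total mass of $\nu$. Define
\[
h_x=\nu\bigl(r:x\in r,\ r\setminus\{x\}\subset F(A^x)\bigr),\qquad a_x=1-e^{-h_x},\qquad \Lambda=\E\,\nu\bigl(r:r\subset F(A)\bigr).
\]
The random variables $h_x$ and $a_x$ are determined by $A^x$.

\smallskip
\noindent\textbf{Step I: the two terms of $\Theta$.} Given $A^x$, the numbers of active and inactive rows at $x$ are independent Poisson variables with means $h_x$ and $d_x-h_x$. We always have $\nul A-\nul(A-x)\le1$. So Lemma~\ref{lem:alg}(b) gives
\[
\nul A-\nul(A-x)\le\one\{x\text{ is not activated}\}-u_x+(1+u_x)\one\{\{x\}\text{ is bad}\}.
\]
Take expectations and sum over $x$. Since $\E(1+u_x)^2\le(D+2)^2$, the Cauchy--Schwarz inequality yields
\[
\sum_x\E\bigl[\nul A-\nul(A-x)\bigr]\le\sum_x\E\bigl[e^{-h_x}+h_x\bigr]-kM+(D+2)\sqrt{n\beta(t)}.
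\]
A row contained in $F(A)$ lies in $K(A)$, so the second term of \eqref{eq:theta} is at most $(k-1)(M-\Lambda)$. Hence
\begin{equation}\label{eq:step1}
\Theta(\nu,t)\le\sum_x\E\bigl[e^{-h_x}+h_x\bigr]-M-k\Lambda+\Lambda+(D+2)\sqrt{n\beta(t)}.
\end{equation}
We shall estimate the terms $-k\Lambda$ and $\Lambda$ separately.

\smallskip
\noindent\textbf{Step II: a lower bound for $\Lambda$.} Counting each row once for each of its variables, and using $F(A^x)\subset F(A)$, we get
\[
k\Lambda=\sum_x\E\Bigl[\one\{x\in F(A)\}\;\nu\bigl(r:x\in r,\ r\setminus\{x\}\subset F(A)\bigr)\Bigr]\ge\sum_x\E\bigl[\one\{x\in F(A)\}\,h_x\bigr].
\]
An active row at $x$ freezes $x$. Given $A^x$, such a row exists with probability $a_x$. Therefore
\begin{equation}\label{eq:step2}
k\Lambda\ge\sum_x\E[a_xh_x].
\end{equation}

\smallskip
\noindent\textbf{Step III: an upper bound for $\Lambda$.} Let $X$ be the support of a row. For $x\in X$, define $h_x^X$ as $h_x$, but with $A^X$ in place of $A^x$. Then $h_x^X\le h_x$, because every row and pin of $A^X$ belongs to $A^x$.

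The sets of rows that can be active at different variables of $X$ are disjoint. So, given $A^X$, the variables of $X$ are activated independently, with probabilities $1-(1-t)e^{-h_x^X}$. By Lemma~\ref{lem:alg}(a),
\begin{align*}
\P\bigl(X\subset F(A),\ X\text{ is good}\bigr)&\le\E\prod_{x\in X}\bigl(1-(1-t)e^{-h_x^X}\bigr)\\
&\le\E\prod_{x\in X}a_x+kt\le\frac1k\sum_{x\in X}\E a_x^k+kt .
\end{align*}
Integrating against $\nu$ and using $kM\le Dn$, we obtain
\begin{equation}\label{eq:step3}
\Lambda\le\sum_x\frac{d_x}k\,\E a_x^k+tDn+\beta(t).
\end{equation}

\smallskip
\noindent\textbf{Step IV: conclusion.} Since $h_x=-\log(1-a_x)$, definition \eqref{eq:psi} gives the identity
\[
e^{-h_x}+h_x-a_xh_x-\frac{d_x}k(1-a_x^k)=\Psi_{d_x/k}(a_x).
\]
The right side is at most $\varphi_k(d_x/k)$. Inserting \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:step1}, we find
\[
\Theta(\nu,t)\le\sum_x\varphi_k(d_x/k)+tDn+\beta(t)+(D+2)\sqrt{n\beta(t)}.
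\]
Average over $t\in[0,\tau]$, where $\tau=\min\{1/2,\varepsilon/(2D)\}$. By Lemma~\ref{lem:good} and Jensen's inequality, the last three terms contribute at most
\[
\Bigl(\frac\varepsilon2+\frac{\omega(\delta)}\tau+(D+2)\sqrt{\omega(\delta)/\tau}\Bigr)n .
\]
This is at most $\varepsilon n$ when $\delta$ is small enough.\qed

\subsection{Proof of Proposition~\ref{prop:stop}}

Every stopping set contains a connected one, and it has at least three rows because the supports are distinct. Consider a connected stopping set with $s$ rows. Fix an order on $V$, so that $(i,b)$ can denote the $b$-th variable of the $i$-th row.

List the rows $r_1,\dots,r_s$ breadth first: go through the positions $(i,b)$ in lexicographic order, and append all unlisted rows that contain the variable in that position. Each $r_i$ with $i\ge2$ is thus attached to a position in an earlier row. These positions form a nondecreasing sequence, so there are at most $\binom{ks+s-1}{s-1}\le2^{(k+1)s}$ possibilities for them.

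Call $r_i$ \emph{closing} if it contains at least two variables of earlier rows, and let $q$ be the number of closing rows. The first row brings $k$ new variables, and each later row that is not closing brings $k-1$. A stopping set covers at most $ks/2$ variables. Hence $k+(k-1)(s-1-q)\le ks/2$, that is,
\[
q\ge\frac{(k-2)s+2}{2(k-1)} .
\]
For $k,s\ge3$, the right side exceeds both $1$ and $s/4$. So $q\ge\max\{2,s/4\}$.

Fix the attachments and the set of closing indices; the latter can be chosen in at most $2^s$ ways. The choices for $r_1$ have mass at most $Dn$. Given the earlier rows, the choices for $r_i$ have mass at most $D$, and at most $ksD/n$ if $r_i$ is closing. By Mecke's formula, for $s\le n/k$ the expected number of connected stopping sets with $s$ rows is at most
\[
n\,\kappa^s\,(ks/n)^{\max\{2,s/4\}},\qquad \kappa=2^{k+2}D .
\]
Choose $\eta$ with $\kappa(k\eta)^{1/4}\le1/2$. Each term with $s\le8$ is $O(1/n)$. For $8<s\le\eta n$, the term is at most $\eta^{-2}s^22^{-s}/n$. The sum is $O(1/n)$.\qed

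\section{Applications of Theorems~\ref{thm:rank} and~\ref{thm:exact}}\label{sec:app}

\subsection{Double hashing}

\begin{proof}[Proof of Corollary~\ref{cor:dh}]
Given $A_n$, the system is solvable with probability $q^{-(m-\rk A_n)}$. For $c>c_k$ this tends to zero by Theorem~\ref{thm:exact}(b).

Let $c<c_k$. By Theorem~\ref{thm:exact}(a), whp the distinct rows are linearly independent. This proves the last assertion, and shows that whp $m-\rk A_n$ is the number of repeated rows.

For $n>2k$, the support of a progression determines its difference up to sign, since $\pm b$ are the only nonzero differences that occur $k-1$ times in it. So the support is uniform on $n(n-1)/2$ sets. By the birthday problem, the number of repeated rows converges in law to a Poisson variable $\xi$ with mean $c^2$. Finally, $\E q^{-\xi}=\exp(-c^2(1-1/q))$.
\end{proof}

\subsection{Random simplicial complexes}

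Put $n=\binom Nd$ and $k=d+1$. For a complex $Y$, let $Z(Y;\F)=H_d(Y;\F)$ be the space of dependencies among the boundary vectors of its $d$-faces.

\begin{proof}[Proof of Theorem~\ref{thm:lm}(a)]
Give mass $-\log(1-a/N)$ to the boundary of each possible $d$-face. The distinct rows of the resulting Poisson matrix are the boundaries of the $d$-faces of $Y_d(N,a/N)$. The degrees tend to $a$. Two $(d-1)$-faces lie in at most one $d$-face, so the pair degrees tend to zero. Thus Theorem~\ref{thm:rank} applies with $c=a/k$. The number of $d$-faces, divided by $n$, tends to $c$ in probability, and $\dim Z(Y;\F)$ is this number minus the rank.
\end{proof}

For part (b) we need one published result. A \emph{core} is a nonempty family of $d$-faces in which no $(d-1)$-face is covered exactly once. Aronshtam, Linial, {\L}uczak and Meshulam \cite[Theorem 4.1]{ALLM} proved the following: for every $a>0$ there is $\eta>0$ such that whp every minimal core of $Y_d(N,a/N)$ with at most $\eta N^d$ faces contains a simplex boundary. To handle all primes together we also use, as in \cite{HKP}, that only a few primes can divide a given minor.

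\begin{proof}[Proof of Theorem~\ref{thm:lm}(b)]
Choose $a<a'<a''<a_d$, and couple the corresponding complexes $Y\subset Y'\subset Y''$ by independent thinning. Call a complex \emph{$\F$-trivial} if its $d$-cycles over $\F$ are spanned by its simplex boundaries.

\smallskip
\noindent\textbf{Step I: nontrivial cycles are large.} The expected number of simplex boundaries in $Y''$ is $O(1)$. The expected number of pairs of them sharing a $d$-face is $O(N^{d+3}N^{-(2d+3)})=o(1)$. Together with \cite{ALLM}, this shows that whp $Y''$ has the following properties, for some fixed $\eta>0$:
\begin{enumerate}[(i)]
\item it has at most $\log N$ simplex boundaries, and no two share a $d$-face;
\item every core containing no simplex boundary has more than $\eta n$ faces.
\end{enumerate}
Both properties pass to subcomplexes. Under (i), so does $\F$-triviality.

Suppose that a complex satisfies (i) and (ii) and is not $\F$-trivial. By subtracting simplex boundaries from a cycle outside their span, we obtain a nonzero cycle that vanishes on one face of each simplex boundary. Its support is a core as in (ii), so its weight exceeds $\eta n$.

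By part (a), $\dim Z(Y'';\Q)=o(n)$ in probability. Lemma~\ref{lem:thin} now shows that whp $Y'$ is $\Q$-trivial.

\smallskip
\noindent\textbf{Step II: a bound for all primes.} Let $\theta=1-a/a'$ and $\zeta=\theta\eta/2$. We claim that whp
\begin{equation}\label{eq:allp}
\dim Z(Y';\F_p)\le\zeta n\quad\text{for every prime }p .
\end{equation}
Take $m=\lfloor a''n/k\rfloor\le n$ independent uniform $d$-faces, coupled so that whp they include all $d$-faces of $Y'$. Let $z_p$ be the dimension of their dependency space over $\F_p$. Theorem~\ref{thm:rank} holds for every sequence of fields, so $\sup_p\E z_p=o(n)$. By McDiarmid's inequality, $\P(z_p>\zeta n)\le e^{-\zeta^2n/2}$ for all $p$, once $N$ is large. A union bound proves \eqref{eq:allp} for the primes $p\le e^{\zeta^2n/4}$.

For larger primes, let $T$ be the product of the nonzero invariant factors of the integer boundary matrix of $Y'$. It divides a nonzero minor, so $T\le k^{n/2}$ by Hadamard's inequality. If $r_p$ of these factors are divisible by $p$, then
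\begin{equation}\label{eq:smith}
\dim Z(Y';\F_p)=\dim Z(Y';\Q)+r_p,\qquad p^{r_p}\le T .
\end{equation}
For $p>e^{\zeta^2n/4}$ this gives $r_p\le2\zeta^{-2}\log k$. By Step I, whp $\dim Z(Y';\Q)\le\log N$. This proves the claim.

\smallskip
\noindent\textbf{Step III: removing the torsion.} Condition on a complex $Y'$ that is $\Q$-trivial and satisfies (i), (ii) and \eqref{eq:allp}. If $p$ does not divide $T$, then $Y'$ is $\F_p$-trivial by \eqref{eq:smith}, and hence so is $Y$.

At most $n\log_2k$ primes divide $T$. For each of them, Step I and Lemma~\ref{lem:thin} show that $Y$ fails to be $\F_p$-trivial with probability at most $e^{-\theta\eta n/8}$. So whp $Y$ is trivial over $\Q$ and over every $\F_p$, and therefore over every field.

In that case the boundary matrix of $Y$ has the same rank in every characteristic. All its nonzero invariant factors equal one, so the cokernel of the boundary map is torsion-free. The group $H_{d-1}(Y;\Z)$ is a subgroup of this cokernel.
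\end{proof}

\begin{thebibliography}{99}
\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, \emph{Extended variational principle for the Sherrington--Kirkpatrick spin-glass model}, Phys. Rev. B 68 (2003).
\bibitem{AL} L. Aronshtam and N. Linial, \emph{When does the top homology of a random simplicial complex vanish?}, Random Structures Algorithms 46 (2015).
\bibitem{ALLM} L. Aronshtam, N. Linial, T. {\L}uczak and R. Meshulam, \emph{Collapsibility and vanishing of top homology in random simplicial complexes}, Discrete Comput. Geom. 49 (2013).
\bibitem{ACGM} P. Ayre, A. Coja-Oghlan, P. Gao and N. M\"uller, \emph{The satisfiability threshold for random linear equations}, Combinatorica 40 (2020).
\bibitem{BLS} C. Bordenave, M. Lelarge and J. Salez, \emph{The rank of diluted random graphs}, Ann. Probab. 39 (2011).
\bibitem{CEGHR} A. Coja-Oghlan, A. Erg\"ur, P. Gao, S. Hetterich and M. Rolvien, \emph{The rank of sparse random matrices}, Random Structures Algorithms 62 (2023).
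\bibitem{CFP} C. Cooper, A. Frieze and W. Pegden, \emph{On the rank of a random binary matrix}, Electron. J. Combin. 26 (2019).
\bibitem{DGM} M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh and M. Rink, \emph{Tight thresholds for cuckoo hashing via XORSAT}, ICALP 2010.
\bibitem{DP} M. Dietzfelbinger and R. Pagh, \emph{Succinct data structures for retrieval and approximate membership}, ICALP 2008.
\bibitem{DM} O. Dubois and J. Mandler, \emph{The 3-XORSAT threshold}, FOCS 2002.
\bibitem{HKP} C. Hoffman, M. Kahle and E. Paquette, \emph{The threshold for integer homology in random $d$-complexes}, Discrete Comput. Geom. 57 (2017).
\bibitem{LaP} G. Last and M. Penrose, \emph{Lectures on the Poisson process}, Cambridge University Press, 2017.
\bibitem{Lec} M. Leconte, \emph{Double hashing thresholds via local weak convergence}, Allerton Conference, 2013.
\bibitem{LM} N. Linial and R. Meshulam, \emph{Homological connectivity of random 2-complexes}, Combinatorica 26 (2006).
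\bibitem{LP} N. Linial and Y. Peled, \emph{On the phase transition in random simplicial complexes}, Ann. of Math. 184 (2016).
\bibitem{LuP} T. {\L}uczak and Y. Peled, \emph{Integral homology of random simplicial complexes}, Discrete Comput. Geom. 59 (2018).
\bibitem{Mes} A. M\'esz\'aros, \emph{Bounds on the mod 2 homology of random 2-dimensional determinantal hypertrees}, preprint, 2024.
\bibitem{MPW} M. Mitzenmacher, K. Panagiotou and S. Walzer, \emph{Load thresholds for cuckoo hashing with double hashing}, SWAT 2018.
\bibitem{MT} M. Mitzenmacher and J. Thaler, \emph{Peeling arguments and double hashing}, Allerton Conference, 2012.
\bibitem{Mol} M. Molloy, \emph{Cores in random hypergraphs and Boolean formulas}, Random Structures Algorithms 27 (2005).
\bibitem{Mon} A. Montanari, \emph{Estimating random variables from random sparse observations}, European Trans. Telecommun. 19 (2008).
\bibitem{PS} B. Pittel and G. B. Sorkin, \emph{The satisfiability threshold for $k$-XORSAT}, Combin. Probab. Comput. 25 (2016).
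\end{thebibliography}

\end{document}
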